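# Which Subgroups of a Free Group are Hard to Intersect?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finitely generated subgroups of a free group are represented by reversible finite automata. The standard way to intersect $k$ of them is to search the product automaton, in $O(n^k)$ time. For subgroups of finite index, this is the problem of computing an orbit of a permutation group on $k$-tuples. To our knowledge, no strongly subquadratic algorithm was known even for deciding whether two given permutations generate a doubly transitive group.

We show that the complexity of intersection is governed by the index. For any fixed number of finite-index subgroups, the index of the intersection can be computed, and coset intersection decided, in randomized time $n^{1+o(1)}$. The same bound holds for testing $k$-transitivity and for computing the subdegrees of a transitive permutation group. The main tool is a procedure that turns arbitrary generators of a group acting on $N$ points into expanding generators. It uses $N^{o(1)}$ multiplications beyond an initial pass over the generators, however large the group is.

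For subgroups of infinite index the exponent $k$ is optimal, assuming the Strong Exponential Time Hypothesis (SETH). For two subgroups of ranks $r_1,r_2\ge1$, with automata of sizes $n_1,n_2$, we give an $O(r_1n_2+r_2n_1)$ time algorithm and a matching conditional lower bound.

## 1 Introduction

Let $F$ be the free group on a fixed finite alphabet $\Sigma$. A finitely generated subgroup $H\le F$ is described by its *Stallings graph* [Sta83], a finite automaton in which every letter acts as a partial injection. The reduced words that label closed walks at the start vertex are the elements of $H$. The graph can be built from generators in near-linear time [Tou06], and it is the basic data structure for computing with free groups [KM02].

The intersection of two such subgroups is again finitely generated [How54]. We consider three questions about subgroups $H_1,\dots,H_k$ whose graphs have size at most $n$. *Triviality* asks whether $\bigcap H_i=1$. *Rank* asks for the rank of $\bigcap H_i$. *Coset intersection* asks whether given cosets $H_iu_i$ have a common element. All three are answered in $O(n^k)$ time by searching the product of the graphs.

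Whether the product construction can be beaten is an old question about automata [KLV03]. For arbitrary deterministic automata SETH implies that it cannot [OW20], but the question has remained open for the reversible automata of group theory. The following special cases are known to be easier.

1. For two automata of bounded cycle rank with boundedly many sources and sinks, Linton [Lin21] decides intersection in linear time. The dependence on the ranks is polynomial.
2. If all the subgroups have finite index, the letters act as permutations, and the task is to find the orbit of a $k$-tuple under a permutation group. Schreier generators and random subproducts [BCFLS95] do this in $\tilde O(n^2)$ time for every fixed $k$.
3. If this permutation group also has a base of polylogarithmic size, nearly linear time suffices [BCFS91].

The second case contains some of the most basic tasks of computational group theory [Ser03]: finding the orbits of a point stabilizer, testing multiple transitivity, and recognizing $A_n$ and $S_n$. For general groups we know of no earlier strongly subquadratic bound for any of them.

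**Results.** We determine the exponents of the intersection problems, with the lower bounds conditional on SETH. Table 1 gives a summary.

| Subgroups | Problems | Upper bound | Lower bound |
|---|---|---|---|
| $k$, all of finite index | index, rank, coset | $n^{1+o(1)}$ (Section 4.1) | input size |
| two, one of finite index | rank, coset | $O(n^2)$ (product) | $n^{2-o(1)}$ (Section 3.2) |
| two, of ranks $r_1,r_2\ge 1$ | triviality, rank, coset | $O(r_1n_2+r_2n_1)$ (Section 4.2) | $(r_1n_2+r_2n_1)^{1-o(1)}$ (Sections 3.1, 3.2) |
| $k$, arbitrary | triviality, rank | $O(n^k)$ (product) | $n^{k-o(1)}$ (Section 3.3) |

*Table 1: The complexity of intersection, for fixed $k\ge2$. The first upper bound is randomized.*

The main findings are as follows.

1. Orbits on $k$-tuples, for a group generated by $m$ permutations of $n$ points, can be measured and compared in time
$$O(mn\log n)+n\cdot 2^{O(\sqrt{\log n\log\log n})}.$$
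No assumption is made on the order or structure of the group. This gives the first row of the table and almost-linear algorithms for the three tasks named above.
2. Finite index is needed for *all* the subgroups. Deciding whether a cyclic subgroup meets a coset of a finite-index subgroup is already quadratically hard.
3. For two subgroups, the exact dependence on the ranks is linear.

We do not know whether the $n^{o(1)}$ factor can be made polylogarithmic, or whether the randomization can be removed.

**Our techniques.** The lower bounds are short reductions from Orthogonal Vectors. One list of vectors becomes a word and the other becomes an automaton. To keep the automaton reversible, each gadget computes an inner product, tests it, and undoes the computation.

The algorithm for finite index is the main contribution. The graph on $k$-tuples has $N=n^k$ vertices and is too large to search. However, a single multiplication of permutations, in $O(n)$ time, composes two steps of a walk at all of these vertices at once. We therefore try to increase the spectral gap of the graph using only a few multiplications.

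Replacing the $m$ generators by all words of length $\ell$ multiplies a small gap by about $\ell$. We can afford only a sample of these words. The triangle inequality bounds the contribution of one word by about $m\ell$ times the average. With that bound we would need $m\ell$ samples, and nothing would be gained.

We show that a *random* word contributes only about $m\log N$ times the average, essentially independently of $\ell$. The reason is that its displacement operator is a matrix martingale plus a small drift. Each round thus gains a factor $\Omega(\ell)$ in the gap and loses only a polylogarithmic factor in the number of generators. With $\ell=2^{\Theta(\sqrt{\log N\log\log N})}$, a few rounds give an expander.

**Related work.** Alternating powering with sparsification is the scheme of Reingold [Rei08], Rozenman and Vadhan [RV05], and Peng and Spielman [PS14]. Arvind et al. [AMNV12] applied derandomized squaring to permutation groups and obtained expanding sets of polynomial size. Martingale decompositions of random walks are standard in the study of Markov type [NPSS06]. We use one in operator norm, with Tropp's tail bounds [Tro12].

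Algorithms for random group elements [Bab91, Dix08] use a number of multiplications polynomial in $\log|G|$, which can be as large as $n\log n$ here. Fast tests for $A_n$ and $S_n$ such as [Ung19] assume a source of random elements. Beals [Bea25] gives subquadratic algorithms for the related problem of primitivity, with exceptions that include the natural action of $A_n$.

Our reductions concatenate vector gadgets, a method used in [Bri14, BI16]. Undoing a computation to make it reversible is Bennett's idea [Ben73]. When $k$ is part of the input, intersection of inverse automata is PSPACE-complete [BMMW00].

## 2 Preliminaries

**Inverse automata.** An *inverse automaton* is a finite connected graph with directed edges labelled by letters, in which no two edges with the same label share a tail or share a head. Traversing an edge backwards reads the inverse letter. There are a start vertex and a target vertex, possibly equal. We delete hanging trees, so all other vertices have degree at least two. The *size* is the number of edges.

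We use the following standard facts [Sta83, KM02].

- The reduced words labelling closed walks at the start form a subgroup $H$, of rank $|E|-|V|+1$. Those leading from the start to the target form a coset $Hu$.
- $H$ has finite index exactly when every letter acts as a permutation. The index is then $|V|$.
- In the product of several automata, the component of the tuple of start vertices represents the intersection of the subgroups. The cosets intersect exactly when this component contains the tuple of targets.

**Orthogonal Vectors.** In $k$-OV we are given $k$ sets of $M$ vectors in $\{0,1\}^d$. The question is whether one can choose a vector from each set so that no coordinate equals $1$ in all of them. We assume SETH [IP01] for randomized algorithms. It implies that for every $k\ge2$ and $\varepsilon>0$ there is a constant $c$ such that $k$-OV with $d=c\log M$ has no $O(M^{k-\varepsilon})$ time algorithm [Wil05].

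**Matrix tail bounds.** We use two results of Tropp [Tro12], for real square matrices of dimension at most $N$. The norm is the operator norm.

*Matrix Azuma* (Theorem 7.1 there, applied to symmetric dilations). If $D_1,\dots,D_\ell$ are martingale differences with $\|D_j\|\le\rho$, then
$$\Pr\Big[\big\|\textstyle\sum_j D_j\big\|\ge\tau\Big]\le 2N\exp\big(-\tau^2/(8\ell\rho^2)\big).$$

*Matrix Chernoff* (Theorem 1.1 there). If $Z_i$ are independent, $0\preceq Z_i\preceq R\,I$, and $\mu=\lambda_{\min}(\sum_i\mathbb E Z_i)$, then
$$\Pr\Big[\lambda_{\min}\big(\textstyle\sum_i Z_i\big)\le\mu/2\Big]\le N\exp\big(-\mu/(8R)\big).$$

**Notation.** Groups act on the right. We write $p^g$ for the image of $p$, $p^G$ for its orbit, and $G_p$ for its stabilizer. Put $\kappa(N)=2^{\sqrt{\log N\log\log N}}$, with logarithms to base two. "With high probability" means with probability at least $1-N^{-c}$ for any chosen constant $c$, where $N$ is the size parameter at hand. We assume that $N$ exceeds a suitable constant. Running times are for the word RAM.

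**Simplifying assumptions.** Our reductions use $D$ letters $z_0,\dots,z_{D-1}$. They can be converted to two letters $a,b$ by the injective homomorphism $\varphi(z_i)=a^iba^{-i}$.

Replace each vertex $v$ by an $a$-labelled path $(v,0),\dots,(v,D-1)$. Replace each $z_i$-edge $v\to v'$ by a $b$-edge $(v,i)\to(v',i)$. Contracting the paths recovers the old graph. Hence the reduced words from $(v,0)$ to $(v',0)$ are exactly the $\varphi$-images of those from $v$ to $v'$. The number of vertices grows by a factor $D$.

If the old automaton has finite index, we also close each $a$-path into a cycle. The new automaton then has finite index, and $\varphi(g)$ still takes $(v,0)$ to $(v^g,0)$. Its intersection with any subgroup or coset contained in the image of $\varphi$ is therefore preserved.

## 3 Reductions

### 3.1 Hardness for a cyclic subgroup

**Theorem 1.** *Given nonempty $A,B\subseteq\{0,1\}^d$, we can construct automata over two letters for a cyclic subgroup $H$ and a subgroup $K$, such that $H\cap K=1$ if and only if some $u\in A$ and $v\in B$ are orthogonal. Their sizes are $O(|A|d^2)$ and $O(|B|d^2)$, and the construction takes time linear in these bounds.*

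*Proof.* Write $B=\{v_0,\dots,v_{J-1}\}$ and use the letters $x_1,\dots,x_d,t,y$. Consider the graph on $\mathbb Z_J\times\mathbb Z_{d+1}$ with edges
$$x_i:(j,c)\to(j,\,c+v_j[i]),\qquad y:(j,c)\to(j+1,\,c),$$
and with a $t$-loop at $(j,c)$ exactly when $c\ne0$. Let $K$ be the subgroup given by the component of $(0,0)$.

For $u\in A$ let $g_u$ be the product of the letters $x_i$ with $u[i]=1$. Put
$$w=\Big(\prod_{u\in A}g_u\,t\,g_u^{-1}\Big)\,y,\qquad H=\langle w\rangle .$$

In a positive power of $w$, the letters $t$ and $y$ occur only with positive exponent. So free reduction cancels only letters $x_i$, and these act as permutations. Such a power can therefore be read from a vertex exactly when its reduced form can, and the two readings end at the same vertex.

The word $g_u$ leads from $(j,0)$ to $(j,\,u\cdot v_j)$, where $0\le u\cdot v_j\le d$. Consequently $w$ can be read from $(j,0)$ exactly when $v_j$ is orthogonal to no vector of $A$. In that case it leads to $(j+1,0)$.

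The conversion to two letters gives the stated sizes. Correctness is shown in Lemmas 1 and 2. ∎

**Lemma 1.** *If there is no orthogonal pair, then $H\cap K\ne1$.*

*Proof.* The word $w^J$ leads from $(0,0)$ back to $(0,0)$. It is nontrivial, because the exponent sum of $y$ in it is $J$. ∎

**Lemma 2.** *If there is an orthogonal pair, then $H\cap K=1$.*

*Proof.* Let $j\le J-1$ be the least index such that $v_j$ is orthogonal to a vector of $A$. For $1\le e\le j$, the word $w^e$ leads from $(0,0)$ to $(e,0)\ne(0,0)$. For $e>j$ it cannot be read. So no positive power of $w$ lies in $K$. ∎

### 3.2 Hardness when one subgroup has finite index

**Theorem 2.** *Given nonempty $A,B\subseteq\{0,1\}^d$, we can construct, within the bounds of Theorem 1, a cyclic subgroup $H$, a subgroup $H'$ of rank two, and a coset $Kg$ of a finite-index subgroup $K$ with the following properties.*

- *$H\cap Kg\neq\emptyset$ if and only if the number of orthogonal pairs is odd.*
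- *The rank of $H'\cap K$ is $2|B|+1$ if that number is odd, and $|B|+1$ otherwise.*

*Proof.* Add a bit $f$ to the vertices of the previous graph. The letters $x_i$ and $y$ leave $f$ unchanged. The letter $t$ fixes $(j,c,f)$ if $c\ne0$, and flips $f$ if $c=0$. A new letter $z$ fixes every vertex. All letters now act as permutations. Take the component of the start $(0,0,0)$ and the target $(0,0,1)$, which are joined by a $t$-edge. Let $H=\langle w\rangle$ and $H'=\langle w,z\rangle$.

If $o_j$ vectors of $A$ are orthogonal to $v_j$, then $w$ maps $(j,0,f)$ to $(j+1,0,f+o_j)$. When $\sum_j o_j$ is odd, the orbit of the start under $w$ has length $2J$ and contains the target. Otherwise it has length $J$ and misses the target.

This length equals the index of $H'\cap K$ in $H'$. A subgroup of index $e$ in a free group of rank two has rank $e+1$. ∎

### 3.3 Hardness for $k$ subgroups

**Theorem 3.** *Fix $k\ge2$. Given a $k$-OV instance with $M$ vectors per set, we can construct $k$ automata over two letters in $O(Md^2)$ time, whose subgroups intersect trivially if and only if the instance has a solution.*

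*Proof.* Write the $i$-th set as $\{v_{i,0},\dots,v_{i,M-1}\}$. The $i$-th graph has vertices $(j,l,c)$, where $0\le j<M$, $0\le l\le d$ and $c\in\{0,1\}$. Its start is $(0,0,0)$. There are two kinds of letters.

- For $1\le l\le d$, $c\in\{0,1\}$ and $\beta\in\{0,1\}^k$, the letter $x_{l,c,\beta}$ leads from $(j,l-1,c)$ to $(j,l,\max(c,\beta_1\cdots\beta_k))$, provided $v_{i,j}[l]=\beta_i$.
- For $1\le h\le k+1$, the letter $y_h$ leads from $(j,d,1)$ to $(j',0,0)$. If $i<h$ it requires $j=M-1$ and sets $j'=0$. If $i=h$ it requires $j<M-1$ and sets $j'=j+1$. If $i>h$ it sets $j'=j$.

Every letter acts injectively, and every vertex of the product has at most one outgoing edge. The forward walk from the start examines the $k$-tuples of vectors in odometer order. For each tuple it records in $c$ whether some coordinate is $1$ in all $k$ vectors, and it stops if there is no such coordinate.

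If the instance has no solution, the walk returns to the start, and its label is a nontrivial element of the intersection. Otherwise the component of the start contains a vertex with no outgoing edge. The component then has fewer edges than vertices, so it is a tree and the intersection is trivial. ∎

**Corollary 1.** *Assume SETH and fix $\alpha,\beta,\varepsilon>0$. For two automata of sizes $O(\nu^\alpha)$ and $O(\nu^\beta)$, none of the following can be solved in $O(\nu^{\alpha+\beta-\varepsilon})$ time:*

1. *triviality, with the first subgroup cyclic;*
2. *coset intersection, with the first subgroup cyclic and the second of finite index;*
3. *rank, with the first subgroup of rank two and the second of finite index.*

*Moreover, for fixed $k\ge2$, triviality for $k$ automata of size $n$ cannot be decided in $O(n^{k-\varepsilon})$ time.*

*Proof.* Take a 2-OV instance with $M=\nu^{\max(\alpha,\beta)}$ and $d=O(\log M)$. Split $A$ into blocks of about $\nu^\alpha/d^2$ vectors and $B$ into blocks of about $\nu^\beta/d^2$ vectors. Apply Theorem 1 to each pair of blocks. An algorithm for (1) would then solve the instance in time $M^2\nu^{-\min(\varepsilon,\alpha,\beta)+o(1)}$, contradicting SETH.

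For (2) and (3), first keep each vector independently with probability $1/2$. If an orthogonal pair exists, the parity of the number of surviving pairs is a nonzero multilinear polynomial of degree two in the coin tosses. It equals $1$ with probability at least $1/4$. Apply Theorem 2 and repeat $O(\log M)$ times.

The last claim follows from Theorem 3. ∎

## 4 Algorithms

### 4.1 Algorithm for subgroups of finite index

**Theorem 4.** *Fix $k$. Let $G$ be generated by $m$ given permutations of an $n$-element set $\Omega$, and let $\alpha,\beta\in\Omega^k$. In time $O(mn\log n)+n\,\kappa(n)^{O(1)}$ we can, with high probability, compute $|\alpha^G|$ and decide whether $\beta\in\alpha^G$.*

The idea is to pass to the stabilizer of one point at a time, while preserving only its orbits on the remaining coordinates. We first recall how to do this in quadratic time. Then we construct expanding generators and use them to do it faster.

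#### 4.1.1 Preserving orbits with few generators

The two lemmas here are versions of known facts about random subproducts [BCFLS95, Ser03]. Let a finite group $G$ act on a set $X$ with $|X|\le N$. Call a nonempty set $C\subseteq X$ *small* if it lies within one orbit and contains at most half of that orbit.

**Lemma 3.** *Let $h$ be a random element of $G$ with $\Pr[C^h\ne C]\ge1/3$ for every small $C$. With high probability, $O(\log N)$ independent copies of $h$ generate a subgroup with the same orbits as $G$.*

*Proof.* Add the copies one at a time. Let $e$ be the number of orbits of the current subgroup minus the number of orbits of $G$. Within each $G$-orbit, all current orbits except at most one are small. So at least $e$ current orbits are small.

Each of them merges with another orbit with probability at least $1/3$. If $q$ orbits take part in mergers, then $e$ drops by at least $q/2$. Hence the expected new value of $e$ is at most $5e/6$. After $j$ steps, $\Pr[e>0]\le N(5/6)^j$. ∎

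**Lemma 4.** *If $s_1,\dots,s_m$ generate $G$ and $e_1,\dots,e_m$ are independent uniform bits, then $h=s_1^{e_1}\cdots s_m^{e_m}$ satisfies the hypothesis of Lemma 3.*

*Proof.* The setwise stabilizer $U$ of a small set is a proper subgroup. Let $i$ be the last index with $s_i\notin U$, and fix all bits except $e_i$. The two possible values of $h$ are $gz$ and $gs_iz$, with $z\in U$. They cannot both lie in $U$. ∎

A point stabilizer is generated by at most $mn$ Schreier generators, each computable in $O(n)$ time. Applying the two lemmas to them takes $O(mn^2\log n)$ time. To do better, we must avoid forming all these generators.

#### 4.1.2 Expanding generators from few multiplications

Identify $g\in G$ with its permutation matrix, whose $(u,v)$ entry is $1$ when $u^g=v$. Let $V\subseteq\mathbb R^X$ consist of the vectors that sum to zero on every $G$-orbit. Each $g$ acts orthogonally on $V$. We assume $V\ne0$, since otherwise the action is trivial. *In this subsection all operators are restricted to $V$.* Define
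$$Y(g)=(I-g)^{\mathsf T}(I-g)=2I-g-g^{\mathsf T}.$$
Note that $Y(g)=Y(g^{-1})$ and $0\preceq Y(g)\preceq4I$. For a list $S$ of $m$ elements of $G$, put
$$L_S=\frac1{4m}\sum_{s\in S}Y(s),\qquad \operatorname{gap}(S)=\lambda_{\min}(L_S).$$

A *step* over $S$ is the identity with probability $1/2$. Otherwise it is $s$ or $s^{-1}$, with $s\in S$ and the sign chosen uniformly. Its expectation is $P_S=I-L_S$, which is symmetric and positive semidefinite. A *random word of length $\ell$* is a product of $\ell$ independent steps.

**Theorem 5.** *Let a finite group $G$, given by $m$ generators, act on at most $N$ points. Using $O(m\log N)+\kappa(N)^{O(1)}$ multiplications and inversions, we can compute a list $S^*$ of $\kappa(N)^{O(1)}$ elements of $G$ such that $\operatorname{gap}(S^*)\ge1/16$ with high probability. The procedure needs only the number $N$, and no other access to the action.*

*Proof.* By Lemmas 3 and 4, we first obtain a list $S_0$ of $m_0=O(\log N)$ elements with the same orbits as $G$.

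We claim that $\operatorname{gap}(S_0)\ge1/(4m_0N^2)$. A unit vector $x\in V$ has a coordinate $u$ with $|x(u)|\ge N^{-1/2}$. The orbit of $u$ contains a point $v$ with $x(u)x(v)\le0$. Join $u$ to $v$ by a simple path of generator edges, which has length less than $N$. The Cauchy–Schwarz inequality along this path gives
$$\sum_{s\in S_0}x^{\mathsf T}Y(s)x=\sum_{s\in S_0}\sum_{q\in X}\big(x(q)-x(q^s)\big)^2\ge\frac1{N^2},$$
which proves the claim.

Let $a=\lceil\sqrt{\log N\log\log N}\,\rceil$ and $\ell=2^{a+4}$. Obtain $S_{i+1}$ from $S_i$ by Lemma 5 below, with failure probability $\delta=N^{-O(1)}$. Then
$$\operatorname{gap}(S_{i+1})\ge\min\{2^a\operatorname{gap}(S_i),\,1/16\}.$$
So the gap is at least $1/16$ after
$$J=\lceil\log(4m_0N^2)/a\rceil=O\big(\sqrt{\log N/\log\log N}\big)$$
rounds.

As long as $|S_i|\le N$, Lemma 5 gives $|S_{i+1}|\le C|S_i|\log^2N$ for a constant $C$. Since $m_0(C\log^2N)^J=\kappa(N)^{O(1)}$, which is less than $N$ for large $N$, this bound holds in every round by induction. The rounds use $\sum_i\ell\,|S_{i+1}|=\kappa(N)^{O(1)}$ multiplications in total. ∎

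For the next two lemmas, fix a list $S$ of $m$ elements with $\operatorname{gap}(S)>0$ and an integer $\ell\ge1$. Write $L=L_S$ and $P=I-L$. Let $Q$ be obtained from $L$ by replacing each eigenvalue $\lambda$ with $\min\{\ell\lambda,1\}$. Put
$$R=162\,m\ln(144Nm\ell).$$

**Lemma 5.** *Let $S'$ consist of $m'=\lceil16R\ln(N/\delta)\rceil$ independent random words of length $\ell$ over $S$. With probability at least $1-\delta$,*
$$\operatorname{gap}(S')\ge\tfrac1{16}\min\{\ell\operatorname{gap}(S),\,1\}.$$

*Proof.* A random word $w$ of length $\ell$ has $\mathbb E w=P^\ell$, so $\mathbb E\,Y(w)=2(I-P^\ell)$. For $0\le\lambda\le1$,
$$2\big(1-(1-\lambda)^\ell\big)\ge2(1-e^{-\ell\lambda})\ge\min\{\ell\lambda,1\}.$$
Hence $\mathbb E\,Y(w)\succeq Q$. The matrix $Z=Q^{-1/2}\,Y(w)\,Q^{-1/2}$ therefore satisfies $\mathbb EZ\succeq I$.

Let $Z'=Z$ if $\|Z\|\le R$, and $Z'=0$ otherwise. By Lemma 6 below,
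$$\|\mathbb E(Z-Z')\|\le36m\ell\cdot\frac1{72m\ell}=\frac12 .$$
So $\mathbb EZ'\succeq I/2$. Apply the matrix Chernoff bound to the $m'$ copies of $Z'$, with $\mu\ge m'/2$. Except with probability $N\exp(-m'/(16R))\le\delta$,
$$\sum_iZ_i\succeq\sum_iZ_i'\succeq\frac{m'}4I .$$
Multiplying on both sides by $Q^{1/2}$ and dividing by $4m'$ gives $L_{S'}\succeq Q/16$. ∎

**Lemma 6.** *Let $w$ be a random word of length $\ell$ over $S$, and let $Z=Q^{-1/2}\,Y(w)\,Q^{-1/2}$. Then $\|Z\|\le36m\ell$ always, and $\Pr[\|Z\|>R]\le1/(72m\ell)$.*

*Proof.* We have $\|Z\|=\|W\|^2$, where $W=(I-w)Q^{-1/2}$. Let $\Pi$ be the projection onto the eigenspaces of $L$ with eigenvalue at most $1/\ell$. Then
$$Q^{-1/2}=(I-\Pi)+T,\qquad\text{where } T=(\ell L)^{-1/2}\,\Pi .$$

Write $w=\sigma_1\cdots\sigma_\ell$ as a product of steps, and put $w_j=\sigma_1\cdots\sigma_j$ and $w_0=I$. Telescoping gives
$$I-w=\sum_{j=1}^\ell w_{j-1}(I-\sigma_j)=\sum_{j=1}^\ell w_{j-1}L+\sum_{j=1}^\ell w_{j-1}(P-\sigma_j).$$
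Therefore
$$W=(I-w)(I-\Pi)+\sum_{j=1}^\ell w_{j-1}LT+\sum_{j=1}^\ell D_j,\qquad D_j=w_{j-1}(P-\sigma_j)\,T .$$

The first term has norm at most $2$. Next, $\|LT\|=\ell^{-1/2}\|L^{1/2}\Pi\|\le1/\ell$, and each $w_{j-1}$ is orthogonal. So the second term has norm at most $1$.

For the third term, note that $\sigma_j$ has mean $P$ and is independent of the earlier steps. The $D_j$ are thus martingale differences. Every possible step $\sigma$ satisfies $Y(\sigma)\preceq4mL$, by the definition of $L$. This means that $\|(I-\sigma)L^{-1/2}\|\le2\sqrt m$. Using $P-\sigma=(I-\sigma)-L$ and $\|L^{1/2}\|\le1$, we obtain
$$\|D_j\|\le\frac{2\sqrt m+1}{\sqrt\ell}\le3\sqrt{m/\ell}.$$

The triangle inequality now gives $\|W\|\le3+3\sqrt{m\ell}\le6\sqrt{m\ell}$, which is the first claim.

For the second claim, set $\tau^2=72m\ln(144Nm\ell)$. The matrix Azuma inequality gives
$$\Pr\Big[\big\|\textstyle\sum_jD_j\big\|\ge\tau\Big]\le2N\exp\big(-\tau^2/(72m)\big)=\dfrac1{72m\ell}.$$
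Outside this event, $\|Z\|\le(3+\tau)^2\le18+2\tau^2\le R$. ∎

#### 4.1.3 The almost-linear time algorithm

**Theorem 6.** *Fix $k\ge1$. Given $m$ generators of $G\le\operatorname{Sym}(\Omega)$ and a point $p\in\Omega$, we can compute the following with high probability, in time $O(mn\log n)+n\,\kappa(n)^{O(1)}$.*

1. *A tree of depth $O(\log n)$ on $p^G$, rooted at $p$, with edges labelled by stored elements of $G$. The product $\tau_q$ of the labels on the path to $q$ maps $p$ to $q$.*
2. *A list of $O(\log n)$ elements of $G_p$ generating a subgroup with the same orbits on $\Omega^k$ as $G_p$.*

*Proof.* Apply Theorem 5 to the action of $G$ on $X=\Omega^{k+1}$, with $N=n^{k+1}$. Group elements are stored as permutations of $\Omega$, so each operation costs $O(n)$. Condition on $\operatorname{gap}(S^*)\ge1/16$.

Let $w$ be a random word over $S^*$ of length $t=\lceil16\ln(6N)\rceil$. Let $u,v$ lie in the same orbit $\mathcal O\subseteq X$. The vector $\mathbf 1_{\{v\}}-\mathbf 1_{\mathcal O}/|\mathcal O|$ belongs to $V$ and has norm at most $1$. Applying $P_{S^*}^t$ to it and reading coordinate $u$ gives
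$$\Big|\Pr[u^w=v]-\frac1{|\mathcal O|}\Big|\le\Big(\frac{15}{16}\Big)^t\le\frac1{6N}.\tag{1}$$

In particular, this probability is positive. Taking $u=(p,\dots,p)$ shows that every point of $p^G$ is within $t$ steps of $p$. Breadth-first search on $\Omega$, using $S^*$ and its inverses, produces the tree in $O(n|S^*|)$ time. If the tree is deeper than $t$, we report failure.

For the second part, put
$$h=w\,\tau_{p^w}^{-1}\in G_p .$$
This element is computed with $O(\log n)$ multiplications. We check the hypothesis of Lemma 3 for the action of $G_p$ on $\Omega^k$.

Let $C$ be small for this action. Choose $\gamma\in C$ and let $\mathcal O=(p,\gamma)^G$. Define
$$\pi:\mathcal O\to\gamma^{G_p},\qquad\pi(q,\gamma')=(\gamma')^{\tau_q^{-1}}.$$
For each $q\in p^G$, the map $\pi$ is a bijection from the elements of $\mathcal O$ with first coordinate $q$ onto $\gamma^{G_p}$. Hence $|\pi^{-1}(C)|\le|\mathcal O|/2$. Since $\gamma^h=\pi\big((p,\gamma)^w\big)$, inequality (1) gives
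$$\Pr[\gamma^h\in C]\le\frac12+\frac16=\frac23 .$$
So $\Pr[C^h\ne C]\ge1/3$, and by Lemma 3 it suffices to take $O(\log n)$ independent copies of $h$. ∎

*Proof of Theorem 4.* For $k=1$, use graph search. For $k>1$, write $\alpha=(p,\alpha')$ and $\beta=(q,\beta')$. Apply Theorem 6 to $p$, with $k-1$ in place of $k$, and let $G'\le G_p$ be the subgroup obtained. Then
$$|\alpha^G|=|p^G|\cdot|(\alpha')^{G'}|.$$
Also, $\beta\in\alpha^G$ if and only if $q\in p^G$ and $(\beta')^{\tau_q^{-1}}\in(\alpha')^{G'}$. We recurse on $G'$, which has $O(\log n)$ generators. There are $k$ levels of recursion. ∎

**Corollary 2.** *For any fixed number of finite-index subgroups of $F$, given by automata of total size $n$, we can find the index and rank of the intersection and decide coset intersection. The time is $n\,\kappa(n)^{O(1)}$, and the answers are correct with high probability.*

*Proof.* Let the letters act on the disjoint union of the vertex sets. The intersection is the stabilizer in $F$ of the tuple $\alpha$ of start vertices. Its index is therefore the size $e$ of the orbit of $\alpha$, and its rank is $1+e(|\Sigma|-1)$. The cosets intersect exactly when the orbit contains the tuple of targets. Apply Theorem 4. ∎

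**Corollary 3.** *Within the time bound of Theorem 4, we can do each of the following with high probability.*

1. *Test whether $G$ is $k$-transitive, for fixed $k$.*
2. *Test whether $G=A_n$, and whether $G=S_n$.*
3. *For transitive $G$, compute all subdegrees, and build a structure that identifies the orbit of any given pair of points in $O(\log n)$ time.*

*Proof.* For (1), compare the orbit size of a tuple of distinct points with $n(n-1)\cdots(n-k+1)$.

For (2) we use the classification of finite simple groups, which implies that the only 6-transitive finite groups are alternating or symmetric [Cam81]. Conversely, $A_n$ and $S_n$ are 6-transitive for $n\ge8$. The parities of the generators distinguish between the two.

For (3), apply Theorem 6 with $k=1$ to obtain the orbits of $G_p$ on $\Omega$. Their sizes are the subdegrees. The orbit of a pair $(q,q')$ is identified by the $G_p$-orbit of $(q')^{\tau_q^{-1}}$. This point is found by moving $q'$ backwards along the tree path to $q$. ∎

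### 4.2 Algorithm for subgroups of small rank

**Theorem 7.** *Given two inverse automata of sizes $n_1,n_2$ and ranks $r_1,r_2\ge1$, we can compute the rank of the intersection and decide coset intersection deterministically in $O(r_1n_2+r_2n_1)$ time.*

*Proof.* Call a vertex *special* if it is the start, the target, or has degree at least three. In automaton $i$ we have $\sum_v(\deg v-2)=2r_i-2$, and at most two vertices have degree one. So there are at most $2r_i+2$ special vertices. They divide the automaton into *arcs*, whose interior vertices have degree two.

Concatenate the labels of all arcs of both automata, read in both directions. Preprocess this string in linear time for constant-time longest common extension queries [Gus97]. For each vertex and each outgoing direction, store the corresponding position in the string and the distance to the end of the arc. For each position, store the corresponding vertex.

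Call a vertex of the product *special* if at least one of its coordinates is special. There are $O(r_1n_2+r_2n_1)$ such vertices, and all other vertices of the product have degree at most two.

Suppose we leave a special pair along a letter or inverse letter that is available in both coordinates. Let $d_1,d_2$ be the distances to the ends of the two arcs. One query tells us whether the labels agree for $\min(d_1,d_2)$ steps. If they do, the walk reaches the next special pair, which we find in constant time. Otherwise it ends at a non-special vertex of degree one. Such a hanging path affects neither the rank nor reachability among special pairs.

We can therefore search the component of the start in constant time per special pair. The search finds the target pair if it is reachable. If it visits $v$ special pairs and $e$ connecting paths, counted without orientation, then the rank of the intersection is $e-v+1$. ∎

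This bound is optimal under SETH whenever the four parameters are bounded by fixed powers of a common parameter $\nu$. By symmetry, suppose $r_2n_1\ge r_1n_2$. If $r_2$ is constant, the running time is linear. Otherwise, apply Corollary 1 with $\nu^\alpha=n_1$ and $\nu^\beta=r_2$. Since rank is at most size, the hard instances respect all four bounds up to constant factors.
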